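\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\syl}{syl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Relators near the boundary of the Riley slice}
\author{Claude}
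\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which subwords are forced in the relators of a group generated by two parabolic matrices, when its parameter is close to any given point on the boundary of the Riley slice. They are exactly the Sturmian words whose slope is that of the boundary point. This answers a question of Yaari, who treated four boundary points. Near a cusp, every relator contains a high power of the corresponding Farey word, and we find the optimal exponent up to an additive constant. The proofs rest on a limit lemma for relators and on a filling inequality, which replaces ping-pong when the ordinary set is empty.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and main results}
For $0\ne\mu\in\C$, let
\[
a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\ \mu&1\end{pmatrix},\qquad G_\mu=\langle a,b\rangle .
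\]
Up to conjugation and signs, every non-commuting pair of parabolic matrices has this form, and it is an old problem to decide when the pair is free. It is free if $|\mu|\ge4$ or if $\mu$ is transcendental, and conjecturally it is not free for any rational $\mu\in(-4,4)$; see \cite{LU,KK}, and \cite{JY} for recent work. Most known relators were found by searching among words with few syllables. It is therefore natural to ask how complicated a relator must be when $\mu$ is close to a free parameter.

Let $\cR$ be the set of $\mu$ for which $a$ and $b$ freely generate a discrete group. It is the closure of the \emph{Riley slice}, and $\partial\cR$ is a Jordan curve \cite{OM}. For real $\mu\to4$, the number of syllables in a relator tends to infinity \cite{Gutan,CJKL}. Yaari \cite[Theorem 1.2]{Yaari} extended this to complex neighborhoods of the four points $\pm4,\pm2i$ of $\partial\cR$, and showed that the relators have long subwords of a special form. Near $4$ these are powers of $ab^{-1}$ or $a^{-1}b$, and near $\pm2i$ they are words in which all exponents are $\pm1$. Yaari asked at which other points of $\partial\cR$ such a theorem holds, and pointed out that the ordinary set, on which ping-pong is played, may be empty there. We show that it holds at every point, and we identify the subwords exactly.

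\begin{definition}\label{def}
Let $F$ be the free group on the symbols $a,b$, and write $w(\mu)$ for the matrix of $w\in F$. The \emph{syllables} of a reduced word $w$ are its maximal subwords of the form $a^n$ or $b^n$, and $\syl(w)$ is their number. A \emph{relator} of $G_\mu$ is a nonempty reduced word with $w(\mu)=I$. Let $\sigma(\mu)$ be the least number of syllables of a relator, or $\infty$ if there is none.

Put $s_i=a$ for even $i$ and $s_i=b$ for odd $i$. For $\nu\in[0,1]$, let $\cS_\nu$ be the set of nonempty finite subwords of the bi-infinite words
\[
\prod_{i\in\Z}s_i^{\varepsilon_i},\qquad \varepsilon_i=(-1)^{\lfloor i\nu+t\rfloor},\qquad t\in\R .
\]
We call these the \emph{Sturmian words} of slope $\nu$. For $\nu=p/q$ in lowest terms, the product over $0\le i<2q$ with $t=0$ is the \emph{Farey word} $W_{p/q}$. For example, $W_0=ab$, $W_1=ab^{-1}$ and $W_{1/2}=aba^{-1}b^{-1}$.
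\end{definition}

A point of $\partial\cR$ at which $W_r$ is parabolic is a \emph{cusp of slope $r$} \cite{KS,KoS}. The points $-4$, $\pm2i$, $4$ are cusps of slopes $0$, $\frac12$, $1$. Cusps are dense in $\partial\cR$ \cite{CCHS,OM}. We say that $\mu_0\in\partial\cR$ has \emph{slope} $\nu$ if it is a limit of cusps whose slopes converge to $\nu$. Thus every boundary point has a slope. It is the end invariant of \cite{OM}, reduced to $[0,1]$, although we do not use this.

\begin{theorem}\label{main}
For every $N\in\N$ there is $\epsilon>0$ with the following property. If $\mu_0\in\partial\cR$ has slope $\nu$ and $|\mu-\mu_0|<\epsilon$, then every relator of $G_\mu$ has a subword of length $N$ that belongs to $\cS_\nu$.

Conversely, for every such $\mu_0$ and $N$, there are parameters $\mu$ arbitrarily close to $\mu_0$ for which $G_\mu$ has a relator all of whose subwords of length at most $N$ belong to $\cS_\nu$.
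\end{theorem}

The theorem determines the forced subwords completely.

\begin{corollary}\label{forced}
Let $\mu_0\in\partial\cR$ have slope $\nu$, and let $u$ be a nonempty reduced word. Then $u\in\cS_\nu$ if and only if, for all $\mu$ close enough to $\mu_0$, every relator of $G_\mu$ contains $u$ or $u^{-1}$.
\end{corollary}

At the cusps we can also say how long the subword is.

\begin{theorem}\label{cusp}
Let $\mu_0$ be a cusp of slope $p/q$ and let $W=W_{p/q}$. For $\mu$ near $\mu_0$, write $\tr W(\mu)=-2\cos\theta$ with $\theta$ small and $\re\theta\ge0$. There is a constant $C$ such that, for all $\mu\ne\mu_0$ close enough to $\mu_0$, every relator of $G_\mu$ has a subword $W^n$ or $W^{-n}$ with
\[
\left|n-\frac{\pi}{\theta}\right|\le C .
\]
In particular, $\sigma(\mu)\ge 2q(\pi/|\theta|-C)$. These bounds are optimal up to the value of $C$: for all large odd $n$ there are parameters $\mu_n\to\mu_0$ with $\theta=\pi/n$, and $W^n$ is a relator of $G_{\mu_n}$.
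\end{theorem}

This is new at Yaari's four points as well. Near $2i$, for instance, every relator contains a power of the commutator $aba^{-1}b^{-1}$ whose exponent has modulus at least $\frac{\pi}{2}|\mu-2i|^{-1/2}-O(1)$. For real parameters the constant can be made explicit.

\begin{theorem}\label{real}
Let $\mu=2+2\cos\theta$ with $0<\theta\le2\pi/3$. Then every relator of $G_\mu$ has a subword of a power of $(ab^{-1})^{\pm1}$ with more than $2\pi/\theta-3$ letters. In particular, $\sigma(\mu)>2\pi/\theta-3$.
\end{theorem}

The bound in \cite[Theorem 1.4]{Yaari} is $\sigma(\mu)>1/\theta-2$, for $3.6\le\mu<4$. We gain a factor of $2\pi$, and no further factor can be gained, since $\sigma(\mu)\le2\pi/\theta$ when $\pi/\theta$ is an odd integer.

Finally, the growth of $\sigma$ alone does not require discreteness. The last assertion below settles part of a second question in \cite[Section 4]{Yaari}.

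\begin{proposition}\label{free}
Let $\mu_0\ne0$ be a limit of parameters with $\sigma\le n$. Then $\sigma(\mu_0)\le4n+4$. Hence $\sigma(\mu)\to\infty$ as $\mu$ tends to any free parameter. Moreover, the closure of $\{\mu:\sigma(\mu)\le n\}$ is compact and countable, so this set is nowhere dense in $\C$, and its real points are nowhere dense in $\R$.
\end{proposition}

In Section \ref{sec limit} we turn a sequence of relators into a bi-infinite word whose two ends converge to the same point of the sphere. The device is familiar from spectral theory, where the spectrum is detected by bounded solutions (compare \cite{Johnson}). At a cusp, Floyd's theorem \cite{Floyd} identifies this word. For irrational slopes we prove a filling inequality in Section \ref{sec filling}. Its key step, which bounds an intersection number by an area, is inspired by Bonahon's intersection lemma \cite{Bonahon}. The inequality is closely related to Mj's description \cite{Mj} of the fibers of Cannon--Thurston maps, which assumes a bi-Lipschitz model for the degenerate ends; our proof uses neither a model nor tameness. We also note that when $G_\mu$ has the presentation $\langle a,b\mid W^n\rangle$, the subword in Theorem \ref{cusp} is already given by Newman's spelling theorem \cite{Newman}. The main results are proved in Section \ref{sec proofs}, and Section \ref{sec discussion} describes what remains open.

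\section{The limit lemma}\label{sec limit}
In this section we pass to the limit in a sequence of relators. The only difficulty is to choose the base point so that the limit is not a periodic parabolic word.

A \emph{line} is a bi-infinite reduced word $x=(x_t)_{t\in\Z}$ in the letters $a^{\pm1},b^{\pm1}$. Position $t$ lies between $x_t$ and $x_{t+1}$. Define $g_t\in F$ by $g_0=1$ and $g_t=g_{t-1}x_t$. A \emph{solution} along $x$ at $\mu$ is a sequence $u_t=g_t(\mu)^{-1}u_0$ with $0\ne u_0\in\C^2$.

Let $\cP$ be either $\{a,b\}$ or $\{a,b,W\}$, where $W=W_{p/q}$. Put $L=1$ in the first case and $L=2q$ in the second. A line is \emph{special} if it is a shift of $\cdots VVV\cdots$ with $V^{\pm1}\in\cP$. Position $t$ is \emph{regular} if $x_{t-L+1}\cdots x_{t+L}$ is not a subword of a special line. All special lines have period $L$. Hence the word between two consecutive regular positions is a subword of a special line, and so is the word before the first or after the last one. If $\cP=\{a,b\}$, the regular positions are the boundaries between syllables.

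A relator $w$ is not a power of $a$, so $w=a^iw'a^j$, where $w'$ begins and ends with $b^{\pm1}$. We associate with $w$ the line $\cdots aa\,w'\,aa\cdots$.

\begin{lemma}\label{limit}
Let $\mu_m\to\mu_0\ne0$, let $w_m$ be a relator of $G_{\mu_m}$, and let $x^m$ be its line. If $W\in\cP$, suppose that $\tr W(\mu_m)=-2\cos\theta_m$ with $0\ne\theta_m\to0$. In that case let $e_m$ be the largest $e\ge0$ for which $W^{\pm e}$ is a subword of $w_m$, and suppose that along every subsequence
\begin{equation}\label{nonres}
n_m\to\infty\ \text{ and }\ n_m\le e_m+3\quad\Longrightarrow\quad\left|\frac{\sin n_m\theta_m}{\sin\theta_m}\right|\to\infty .
\end{equation}
Then a subsequence of shifts of the $x^m$ converges, letter by letter, to a line $x$ with a solution $(u_t)$ at $\mu_0$ such that:
\begin{enumerate}
\item position $0$ is regular;
\item $\|u_t\|\le1$ at every regular position;
\item if $x$ has a last regular position $t_1$, so that it continues from there as $VVV\cdots$ with $V$ a letter or a cyclic permutation of $W^{\pm1}$, then $u_{t_1}$ is an eigenvector of $V(\mu_0)$; and likewise for a first regular position.
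\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $w_m'(\mu_m)$ is upper triangular. Hence there is a solution $u^m$ along $x^m$ which, on each of the two tails, is a constant multiple of $(1,0)^T$. The set of regular positions of $x^m$ is finite and nonempty. Shift and rescale so that $0$ is regular and $\|u^m_t\|\le\|u^m_0\|=1$ for all regular $t$. Pass to a subsequence along which $x^m$ and $u_0^m$ converge. Regularity is a local condition, so (1) and (2) hold.

We prove (3) for a last position, the other case being symmetric. If $t_1$ is the last regular position of $x^m$ for infinitely many $m$, then $V=a$ and $u_{t_1}$ is a multiple of $(1,0)^T$. Otherwise, the word from $t_1$ to the next regular position of $x^m$ is $V^{n_m}$ followed by a prefix of $V$, where $n_m\to\infty$. Thus the vectors $V(\mu_m)^{-n_m}u^m_{t_1}$ are bounded.

If $V$ is a letter, then $V^{-n}=I-n(V-I)$. Dividing by $n_m$ gives $V(\mu_0)u_{t_1}=u_{t_1}$. If $V$ is a cyclic permutation of $W^{\pm1}$, then $V^{n_m}$ contains at most one letter of each tail, so $n_m\le e_m+3$. At $\mu_m$ we have
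\[
(-V)^{-n}=\cos(n\theta_m)I-\frac{\sin n\theta_m}{\sin\theta_m}\,\bigl(V^{-1}+\cos(\theta_m)I\bigr).
\]
Take $n=n_m$ and divide by $\sin n_m\theta_m/\sin\theta_m$. The first term tends to zero, by \eqref{nonres} and the inequality $|\cos z|\le1+|\sin z|$. Therefore $V(\mu_0)u_{t_1}=-u_{t_1}$.
\end{proof}

Let $o$ be the point of $\HH^3=\C\times(0,\infty)$ fixed by $\mathrm{SU}(2)$.

\begin{corollary}\label{horoball}
Suppose in addition that $\mu_0\in\cR$, and let $\xi=[u_0]\in\widehat\C$. Then the points $g_to$ with $t$ regular lie in one horoball based at $\xi$. Moreover, $g_to\to\xi$ along a sequence $t\to+\infty$ and along a sequence $t\to-\infty$.
\end{corollary}

\begin{proof}
The function $go\mapsto\log\|g^{-1}u_0\|^2$ is a Busemann function at $\xi$, which gives the first claim. The matrices $V(\mu_0)$ in (3) have eigenvalue $\pm1$. So by (2) and (3), $\|u_t\|\le1$ for arbitrarily large $t$ of either sign. The corresponding points $g_to$ stay in the horoball, and they leave every compact set because $\mu_0\in\cR$. Hence they converge to $\xi$.
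\end{proof}

\section{The filling inequality}\label{sec filling}
In this section we fix $\mu_0\in\partial\cR$ of slope $\nu$, and identify $F$ with $G=G_{\mu_0}$. Our aim is to show, for irrational $\nu$, that a word without long subwords in $\cS_\nu$ makes linear progress in $\HH^3$.

Let $S$ be the quotient of $\R^2\setminus\Z^2$ by the group generated by the half-turns about lattice points. It is a four-punctured sphere. A path in $\R^2\setminus\Z^2$ \emph{reads} a word as follows. When it crosses the line $x=i$ from left to right at height $y$, it reads $s_i$ to the power $(-1)^{\lfloor y\rfloor}$; in the other direction it reads the inverse. This rule is invariant under the half-turns, so it defines a homomorphism $\pi_1(S)\to F$.

The words of $\cS_\nu$ are those read along straight segments of slope $\nu$. In particular, $\cS_\nu$ is closed under inversion. A straight line of rational slope $r$ that misses $\Z^2$ covers a simple closed curve in $S$ which reads $W_r^{\pm1}$. So $\cS_r$ consists of the subwords of the powers of $W_r^{\pm1}$.

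A \emph{Farey triangle} is a triple $\tau=\{p_i/q_i\}$ of pairwise Farey neighbors. We put $\delta(\tau)=\max_i|q_i\nu-p_i|$. The first paragraph of the next proof follows Bowditch \cite{Bowditch}.

\begin{lemma}\label{traces}
If $\nu$ is rational, then $\mu_0$ is a cusp of slope $\nu$. If $\nu$ is irrational, then there is a sequence of Farey triangles $\tau\subset[0,1]$ whose denominators tend to infinity, such that $\delta(\tau)\to0$ and $|\tr W_r(\mu_0)-2|\le36$ for all $r\in\tau$.
\end{lemma}

\begin{proof}
Define $\phi=\phi_\mu:\Q\cup\{\infty\}\to\C$ by $\phi(\infty)=0$, $\phi(0)=i\sqrt\mu$, $\phi(1)=\sqrt\mu$ and the rule
\[
\phi(t)+\phi(t')=\phi(r)\phi(s)
\]
for adjacent Farey triangles $\{r,s,t\}$ and $\{r,s,t'\}$. By induction,
\begin{equation}\label{markoff}
\phi(r)^2+\phi(s)^2+\phi(t)^2=\phi(r)\phi(s)\phi(t).
\end{equation}
The four-holed sphere identity $\tr W_t+\tr W_{t'}+\tr W_r\tr W_s=8$, where $W_\infty=1$ (see \cite{EMS}), then gives $\tr W_r=2-\phi(r)^2$ on $[0,1]$. Suppose that $|\phi(r)|,|\phi(s)|>2$, and label $t,t'$ so that $|\phi(t)|\ge|\phi(t')|$. Then $|\phi(t)|\ge\frac12|\phi(r)\phi(s)|>\max(|\phi(r)|,|\phi(s)|)$. Across each of the edges $\{r,t\}$ and $\{s,t\}$, the new vertex is again the one where $|\phi|$ is larger. By induction, $|\phi|>2$ on the whole arc between $r$ and $s$ that contains $t$. Since $\phi(\infty)=0$, we conclude:
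\begin{itemize}
\item[$(*)$] at a cusp of slope $r_*$, every Farey interval $[r,s]\subset[0,1]$ containing $r_*$ has an endpoint where $|\phi|\le2$.
\end{itemize}

Now let $\mu_m\to\mu_0$ be cusps of slopes $r_m\to\nu$.

Suppose that $\nu$ is rational. We may assume that $r_m\ne\nu$ for all $m$, since otherwise we conclude by continuity. Let $(t_n)_{n\in\Z}$ be the Farey neighbors of $\nu$, in order. Then $r_m$ lies between $t_n$ and $t_{n+1}$ for some $n$ with $|n|\to\infty$. Assume that $\phi(\nu)\notin[-2,2]$ at $\mu_0$. Near $\mu_0$ we then have $\phi(t_n)=A\rho^n+B\rho^{-n}$, where $|\rho|>1$ and $A,B,\rho$ are continuous in $\mu$. By \eqref{markoff}, $AB=\phi(\nu)^2/(\phi(\nu)^2-4)\ne0$. So $|\phi(t_n)|\to\infty$ uniformly near $\mu_0$, contradicting $(*)$. Hence $\tr W_\nu(\mu_0)\in[-2,2]$. As $G$ is discrete and free, $W_\nu(\mu_0)$ is parabolic.

Suppose that $\nu$ is irrational. Let $[0,1]=I_0\supset I_1\supset\cdots$ be the Farey intervals containing $\nu$, and let $\tau_n$ consist of the endpoints of $I_n$ and their mediant. If $I_n=[p/q,p'/q']$, then $\delta(\tau_n)\le1/\min(q,q')\to0$. By $(*)$ and continuity, each $I_n$ has an endpoint $r$ with $|\phi_{\mu_0}(r)|\le2$. Let $n'\ge n$ be the last index for which $r$ is an endpoint of $I_{n'}$. The other two vertices of $\tau_{n'}$ are the endpoints of $I_{n'+1}$, so $|\phi_{\mu_0}|\le2$ at one of them too. By \eqref{markoff}, $|\phi_{\mu_0}|<6$ at the third vertex. The triangles $\tau_{n'}$ are as required.
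\end{proof}

For the rest of this section, $\nu$ is irrational. Let $\Omega\to S$ be the cover with deck group $F$. The vertical lines $x=i$ cut $S$ into a single annulus. So $\Omega$ is a union of annuli $A_g$, $g\in F$, glued along arcs in the pattern of the Cayley tree. Let $\overline\Omega$ be obtained by adding the lifts of the punctures, which we call \emph{vertices}. The stabilizer of a vertex $v$ is conjugate to $\langle a\rangle$ or $\langle b\rangle$; let $\zeta(v)\in\widehat\C$ be its fixed point. These \emph{parabolic points} are the nodes of the Bass--Serre tree $T$ of $\langle a\rangle*\langle b\rangle$, whose edges are the pairs $\{g\infty,g0\}$. There are two vertices over each parabolic point, and the closure of $A_g$ contains the four vertices over $g\infty$ and $g0$.

The \emph{$\nu$-length} of a path in $\overline\Omega$ is the integral of $|dy-\nu\,dx|$ along it. The four vertices of an annulus can be joined to each other with $\nu$-length at most $2$. Hence
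\begin{equation}\label{join}
\text{any vertices $v,v'$ are joined by a path of $\nu$-length at most }2d_T(\zeta(v),\zeta(v'))+2.
\end{equation}
Call a reduced word \emph{$N$-avoiding} if it has no subword of length $N$ in $\cS_\nu$.

\begin{lemma}\label{transverse}
For every $N$ there is $\eta>0$ such that, if $w$ is $N$-avoiding, then every path in $\overline\Omega$ from a vertex of $A_1$ to a vertex of $A_w$ has $\nu$-length at least $\eta\lfloor\syl(w)/K\rfloor$, where $K=2N+1$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $0<2\eta<\min_{1\le j\le K}\dist(j\nu,\Z)$. At an arbitrarily small cost, we may push the path off the vertices, so that it runs from $A_1$ to $A_w$. It visits the annuli indexed by the prefixes of $w$, in order. So it suffices to show that a path of $\nu$-length less than $\eta$ cannot read a word that reduces to an $N$-avoiding word $u$ with $K$ syllables.

Such a path lifts to a strip $|y-\nu x-t|<\eta$ in the plane. Call the column $x=i$ \emph{bad} if it contains a lattice point of the strip. By the choice of $\eta$, bad columns are more than $K$ apart. The punctured strip retracts to a graph, with one edge crossing each good column and two edges, labeled $s_i$ and $s_i^{-1}$, crossing each bad one. Reduced edge paths in this graph read reduced words, so $u$ is read by a reduced edge path.

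Each syllable of $u$ is read at one column, consecutive syllables are read at adjacent columns, and the path can turn back only at a bad column. It meets at most one bad column, and cannot return to it without turning at another. So at most one syllable of $u$ is read at a bad column. Hence $N$ consecutive syllables are read by going straight through good columns. They form a word of $\cS_\nu$, a contradiction.
\end{proof}

For a parabolic point $\zeta$, let $H^0_\zeta$ be the horoball on whose boundary a generator $P_\zeta$ of the stabilizer translates by length $1$. By Shimizu's lemma these horoballs have disjoint interiors, and a direct calculation gives
\begin{equation}\label{shimizu}
d(H_\zeta^0,H_{\zeta'}^0)=\log|\tr(P_\zeta P_{\zeta'})-2|\qquad(\zeta\ne\zeta').
\end{equation}
Let $H_\zeta$ consist of the points at depth at least $D$ in $H^0_\zeta$. Here $D$ is a large constant, depending only on $\mu_0$, which is fixed in Step 1 below. In the spirit of Farb's electric metric \cite{Farb}, let $\hat d(x,x')$ be the least number of sides of a polygonal path from $x$ to $x'$, each side of which has length at most $1$ or lies in some $H_\zeta$.

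\begin{proposition}[Filling inequality]\label{filling}
For every $N$ there is $C$ such that every $N$-avoiding word $w$ satisfies
\[
\syl(w)\le C\bigl(\hat d(o,wo)+1\bigr).
\]
\end{proposition}

\begin{proof}
Let $Z_\infty$ and $Z_0$ be the convex hulls of $\langle a\rangle o$ and $\langle b\rangle o$. Define $Z_\zeta$ equivariantly, and let $Z=\bigcup Z_\zeta$. The set $Z$ is connected, and $Z_\infty$ lies in the vertical plane over $\R$ and contains all its high points. For $D$ large, $Z_\zeta$ misses $H_{\zeta'}$ whenever $\zeta'\ne\zeta$. For every $R$ there is $C(R)$ such that
\begin{equation}\label{close}
d(Z_\zeta,\,Z_{\zeta'}\cup H_{\zeta'})\le R\quad\Longrightarrow\quad d_T(\zeta,\zeta')\le C(R).
\end{equation}
Indeed, if $\zeta\ne\zeta'$, then the relevant point of $Z_\zeta$ has depth at most $R$ in $H_\zeta$. So it lies within a controlled distance of some $go$ with $\zeta\in\{g\infty,g0\}$. Only finitely many of the sets $Z_{\zeta'}\cup H_{\zeta'}$ meet a given ball about $o$, and \eqref{close} follows.

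Put $M=\HH^3/G$, and let $M_0$ be $M$ with the images of the interiors of the $H_\zeta$ removed. Let $\tau$ be one of the triangles of Lemma \ref{traces}, to be chosen at the end. In this proof, \emph{bounded} means bounded independently of $\tau$ and $w$.

\smallskip
\emph{Step 1: a surface of bounded geometry.}
The lattice segments with slopes in $\tau$ triangulate the plane. This gives an ideal triangulation of $S$ by four triangles, in the pattern of a tetrahedron, which we lift to $\overline\Omega$. Consider an edge of slope $r=p/q$ with ends $v,v'$. Its $\nu$-length is at most $\delta(\tau)$, and $d_T(\zeta(v),\zeta(v'))=q$. The curve of slope $r$ in $S$ encircles the image of this edge. So $W_r^{\pm1}$ is conjugate to $P_{\zeta(v)}P_{\zeta(v')}$ for suitable generators. By \eqref{shimizu}, the horoballs $H^0$ at the two ends are at distance at most $\log36$.

For a triangle $t$ of $\overline\Omega$, let $c_t$ be the center of the ideal triangle in $\HH^3$ spanned by its three parabolic points. We have the following facts.
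\begin{itemize}
\item[(a)] The point $c_t$ is at bounded distance from the horospheres $\partial H^0_\zeta$ of its three parabolic points, and from the centers of the adjacent triangles.
\item[(b)] The number of $t$ for which $c_t$ lies in a given unit ball is bounded.
\item[(c)] As $\tau$ runs through its sequence, the images of the $c_t$ leave every compact subset of $M$.
\end{itemize}
Fact (a) holds because the distances between the horoballs lie in $[0,\log36]$. For (b), only boundedly many $H^0_\zeta$ come near the ball. The triangles at each $\zeta$ form six orbits under $P_\zeta$, which acts by a unit translation at bounded height. For (c), centers in a fixed compact subset of $\HH^3$ leave only finitely many possibilities for the three parabolic points, whereas their distances in $T$ tend to infinity.

Let $Y\subset\Omega$ be the graph dual to the triangulation. It cuts $\Omega$ into regions $E_v$, one around each vertex $v$. Choose points $y_t$ in the unit balls about the $c_t$, equivariantly; this amounts to four independent choices. Define an equivariant map $f:\Omega\to\HH^3$ as follows. It sends the node of $Y$ in $t$ to $y_t$, the edges of $Y$ to geodesic segments, and $E_v$ to the geodesic cone from $\zeta(v)$ over $f(\partial E_v)$.

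If we normalize $P_{\zeta(v)}$ to be $z\mapsto z+1$, then $f(E_v)$ is a vertical wall. It rises from a periodic polygonal line at bounded height, with three bounded sides per period. So we can fix $D$, independently of $\tau$ and the $y_t$, such that $f(Y)$ misses every $H_\zeta$, and $f(E_v)$ meets $H_\zeta$ only for $\zeta=\zeta(v)$. The induced map $S\to M$ is proper. The preimage $S_0$ of $M_0$ is compact, and its image stays at bounded distance from the images of the $c_t$.

\smallskip
\emph{Step 2: the surface encloses $Z$.}
The set $(Z/G)\cap M_0$ is compact. By (c), it misses the image of $S_0$ once $\tau$ is far enough along its sequence. Inside each $H_\zeta$, both $Z$ and $f(\Omega)$ consist of vertical rays. Hence $f(\Omega)\cap Z=\emptyset$.

The manifold $M_0$ is a $K(F,1)$, and $\partial M_0$ consists of two open annuli with cores $a$ and $b$. The exact sequence of the pair gives $H_2(M_0,\partial M_0;\Z/2)=0$. So the image of $S_0$ bounds a compact $3$-chain modulo $\partial M_0$. Lift the local degree of this chain to $\HH^3$, and extend it vertically into the horoballs. We obtain a locally constant function
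\[
\chi:\HH^3\setminus f(\Omega)\to\Z/2,
\]
which changes at each transverse crossing of a sheet of $f$, and whose support meets $M_0$ in a compact set. For fixed $\tau$, the different choices of the $y_t$ give maps of $S_0$ that are homotopic within a fixed compact set. So there is $R_\tau$, independent of these choices, such that the support of $\chi$ lies within $R_\tau$ of $Z$. We take $R_\tau$ so large that, in addition, each $f(E_v)$ lies within $R_\tau$ of $Z_{\zeta(v)}$.

We claim that $\chi=1$ on $Z$, when $\tau$ is far enough along. The surface meets $H_\infty$ in two periodic walls, one for each vertex over $\infty$. Each lies at bounded Euclidean distance from the vertical plane over a line $\im z=\text{const}$, and by (c) this line is far from $\R$. The translation $(x,y)\mapsto(x,y+1)$ preserves the triangulation, exchanges the two vertices over $\infty$, and inverts every letter. Inverting every letter is conjugation by $z\mapsto-z$. So $z\mapsto-z$ exchanges the centers $c_t$ around these two vertices, and the walls lie on opposite sides of $\R$. Now $\chi=0$ on $\partial H_\infty$ where $\im z$ is very large, and a path from there to $\R$ crosses the walls an odd number of times. Thus $\chi=1$ on $Z\cap H_\infty$, and the claim follows because $Z$ is connected.

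\smallskip
\emph{Step 3: a disc that meets $f(Y)$ in few points.}
Let $k=\syl(w)$ and $m=\hat d(o,wo)$. Let $p_j$ be the image of $o$ under the product of the first $j$ syllables of $w$. The polygonal path $\Pi$ through $p_0,\dots,p_k$ lies in $Z$. Let $\gamma$ be a path from $o$ to $wo$ with $m$ sides, as in the definition of $\hat d$. Coning $\Pi\cup\gamma$ from $o$ gives a singular disc $\Delta$ made of at most $k+m$ geodesic triangles $\Delta_j$. Its area is at most $\pi(k+m)$.

Choose the $y_t$ uniformly at random in their unit balls, independently for the four orbits. For an edge $e$ of $Y$, the ends of $f(e)$ are independent, and $f(e)$ lies in a ball $B_e$ of bounded radius about an adjacent center. The law of the geodesic containing $f(e)$ has bounded density with respect to the invariant measure on geodesics. By Crofton's formula, the geodesics meeting a planar region have measure proportional to its area (see \cite{Santalo} for both facts). Hence
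\[
\operatorname{Prob}\bigl(f(e)\cap\Delta_j\ne\emptyset\bigr)\le \text{const}\cdot\operatorname{Area}(\Delta_j\cap B_e).
\]
By (b), the balls $B_e$ have bounded overlap. So the expected number of pairs $(e,j)$ with $f(e)\cap\Delta_j\ne\emptyset$ is at most $C_0(k+m)$, where $C_0$ \emph{does not depend on $\tau$}.

Almost surely the faces of $f$ are nondegenerate and all these intersections are transverse and interior. Fix such a choice of the $y_t$ with at most $C_0(k+m)$ intersections. Then perturb the corners of $\Delta$ slightly, so that $\Delta$ is transverse to every face and edge of $f$. This does not change the count, and $\Pi$ still misses $f(\Omega)$.

\smallskip
\emph{Step 4: a short path in $\overline\Omega$.}
The set of pairs in $\Delta\times\Omega$ with the same image in $\HH^3$ is a compact $1$-manifold. Since $\Pi$ misses $f(\Omega)$, its boundary points are the crossings of $\gamma$ with $f$. These crossings cut $\gamma$ into segments on which $\chi$ alternates; simultaneous crossings are listed in any order, with segments of length zero between them. By Step 2, $\chi=1$ on the first and last segments. So every crossing is an end of exactly one arc of the $1$-manifold, and of exactly one segment with $\chi=1$. Start at $o$, and follow segments with $\chi=1$ and arcs alternately. This route must end at $wo$.

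Whenever the route visits a side of $\gamma$, jump from its first visit to its last visit to that side. We are left with at most $m$ jumps, each within one side. Consecutive jumps are separated by a corner of $\gamma$ at which $\chi=1$, or by an arc, and no arc is used twice.

To each end $x$ of a jump we attach a vertex $v$ with $d(x,Z_{\zeta(v)})\le R_\tau$. At an end of an arc, we take the $v$ for which that end lies in $E_v$. At $o$ and $wo$ we take vertices over $\infty$ and $w\infty$. At the other corners we take any suitable vertex, which exists by Step 2. Each side of $\gamma$ is short or lies in a horoball. So by \eqref{close} and \eqref{join}, the two vertices attached to a jump are joined by a path of $\nu$-length at most a constant $C_\tau$.

An arc, viewed in $\Omega$, passes from a region $E_v$ to a region $E_{v'}$ only by crossing $Y$, and then $v,v'$ are joined by an edge of $\nu$-length at most $\delta(\tau)$. By Step 3, the arcs cross $Y$ at most $C_0(k+m)$ times in all. We have thus built a path from a vertex of $A_1$ to a vertex of $A_w$, and Lemma \ref{transverse} gives
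\[
\eta\lfloor k/K\rfloor\le C_0\,\delta(\tau)(k+m)+C_\tau m .
\]
Choose $\tau$, independently of $w$, so far along that Step 2 applies and $C_0\delta(\tau)\le\eta/2K$. The proposition follows.
\end{proof}

We will use the inequality through a version of the Morse lemma. The argument is standard, and we include it for completeness.

\begin{lemma}\label{morse}
For every $N$ there is $R$ with the following property. Let $w$ be $N$-avoiding, with the points $p_0,\dots,p_k$ as in Step 3. Then for every $i$, the geodesic $[p_0,p_k]$ passes within $R$ of some $p_j$ with $|j-i|\le R$.
\end{lemma}

\begin{proof}
Proposition \ref{filling}, applied to subwords, gives $|i-j|\le C(\hat d(p_i,p_j)+1)$. Let $\Gamma$ be the part of $[p_0,p_k]$ outside the interiors of the $H_\zeta$. Let $x\in\Gamma$ maximize the distance $\rho$ to $\{p_0,\dots,p_k\}$. Move from $x$ in each direction to the first point $x^\pm\in\Gamma$ at distance at least $2\rho$, or to the end of the geodesic if there is none. Choose $p_i,p_j$ within $\rho$ of $x^-,x^+$, equal to them in the latter case.

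Then $\hat d(p_i,p_j)=O(\rho+1)$, so the polygonal path $x^-,p_i,\dots,p_j,x^+$ has $O(\rho+1)$ sides. By hyperbolicity, it has a point at distance $d=O(\log(\rho+2))$ from $x$. Its first and last sides are at distance at least $\rho$ from $x$. Any other side is a chord of a horoball, in which $x$ has depth $O(1)$. A point of this chord at distance $d$ from $x$ has depth at most $d+O(1)$, so it lies within $d+O(1)$ of an end of the chord. In all cases $\rho\le2d+O(1)$, and hence $\rho=O(1)$.

Now fix $i$, and let $x'$ be the last point of $\Gamma$ within $\rho$ of some $p_j$ with $j\le i$. Either $x'=p_k$, or some later point of $\Gamma$ is at $\hat d$-distance $1$ from $x'$. In both cases there is $j'\ge i$ with $\hat d(p_j,p_{j'})=O(1)$. Therefore $|i-j|\le|j'-j|=O(1)$.
\end{proof}

\section{Proofs of the main results}\label{sec proofs}
We begin with the statement that needs only the limit lemma.

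\begin{proof}[Proof of Proposition \ref{free}]
Apply Lemma \ref{limit} with $\cP=\{a,b\}$ to relators with at most $n$ syllables. The limit has the form $x=\cdots ss\,v\,s's'\cdots$, where $s,s'$ are letters and $\syl(v)\le n$. Since $x$ is not special, $s$ and $vs'v^{-1}$ do not commute in $F$. By (3), their matrices at $\mu_0$ have a common eigenvector. As they are unipotent, they commute. Their commutator is a relator with at most $4n+4$ syllables. Finally, each word is a relator for only finitely many $\mu$, and all of these satisfy $|\mu|<4$.
\end{proof}

For the cusps we use two known results. First, at a cusp of slope $r$ the group is geometrically finite, and its parabolic elements are conjugate to powers of $a$, $b$ or $W_r$ \cite{KMS,KS}. Second, we use Floyd's theorem \cite{Floyd}, which for free groups reads as follows. \emph{If a free Kleinian group is geometrically finite, then the orbit map extends continuously to the ends of its Cayley tree, and two distinct ends have the same image only if they are the ends of the axis of a parabolic element.}

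\begin{proof}[Proof of Theorem \ref{cusp}]
We have $\tr W(\mu_0)=-2$. Indeed, $W$ is a product of two non-commuting conjugates of $a^{\pm1},b^{\pm1}$, as in Step 1 above, so \eqref{shimizu} excludes the trace $2$. Also, $\tr W$ is a polynomial of degree $q$. Hence $\theta\ne0$ for $\mu\ne\mu_0$ near $\mu_0$, and every small value of $\theta$ is attained. If $\theta=\pi/n$, then $(-W)^n=-I$, so $W^n=I$ for odd $n$. This proves the last assertion.

Suppose that the first assertion fails. Then there are $\mu_m\to\mu_0$, with $T_m=\pi/\theta_m$ satisfying $|T_m|\ge2m$, and relators $w_m$ that have no subword $W^{\pm n}$ with $|n-T_m|\le m$. Pass to a subsequence along which $|\im T_m|$ tends to infinity or is bounded. In the bounded case, $e_m<\re T_m-m/2$ for large $m$, since otherwise $n=\min(e_m,\lfloor\re T_m\rfloor)$ would be such an exponent. In both cases, if $n_m\to\infty$ and $n_m\le e_m+3$, then $\dist(n_m,T_m\Z)\to\infty$. Since $|\sin z|\ge c\min(1,\dist(z,\pi\Z))$ on $\C$ for some $c>0$, we get
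\[
\left|\frac{\sin n_m\theta_m}{\sin\theta_m}\right|\ge c'\min\bigl(|T_m|,\dist(n_m,T_m\Z)\bigr)\to\infty .
\]
So Lemma \ref{limit} applies with $\cP=\{a,b,W\}$. By Corollary \ref{horoball}, the two ends of the limit line $x$ have the same image $\xi$. By Floyd's theorem, $x$ is the axis of a parabolic element, so it is special. This contradicts the regularity of position $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first fix $\mu_0$ and find an $\epsilon$ that may depend on it. If $\nu$ is rational, this follows from Lemma \ref{traces} and Theorem \ref{cusp}. Let $\nu$ be irrational, and suppose that $\mu_m\to\mu_0$ and that $G_{\mu_m}$ has an $N$-avoiding relator. Apply Lemma \ref{limit} with $\cP=\{a,b\}$. The tails add at most two letters to an alternating subword, so all finite subwords of the limit $x$ are $(N+2)$-avoiding. Let $(p_j)$ list the points $g_to$ at the regular positions, with $p_0=o$. They lie in a horoball based at $\xi$, by Corollary \ref{horoball}. There are three cases.

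If there are finitely many regular positions, then $G_{\mu_0}$ has a relator, as in the proof of Proposition \ref{free}. This is impossible.

If the regular positions are infinite in exactly one direction, then $\xi$ is a parabolic point, by Lemma \ref{limit}(3). The $p_j$ lie in a horoball at $\xi$, so they are at bounded distance from $H_\xi$. Hence $\hat d(p_i,p_j)$ is bounded, contradicting Proposition \ref{filling}.

If they are infinite in both directions, then $p_j\to\xi$ as $j\to\pm\infty$. So the geodesics $[p_{-j},p_j]$ leave every compact set. But by Lemma \ref{morse}, they all pass within $R$ of the finite set $\{p_i:|i|\le R\}$. This is again a contradiction.

Next we show that $\epsilon$ is uniform. Otherwise there are points $\mu_m'\in\partial\cR$ of slopes $\nu_m$, parameters $\mu_m$ with $|\mu_m-\mu'_m|\to0$, and relators of $G_{\mu_m}$ with no subword of length $N$ in $\cS_{\nu_m}$. We may assume that $\mu'_m\to\mu_0$ and $\nu_m\to\nu$. By a diagonal argument, $\mu_0$ has slope $\nu$. Each word of $\cS_\nu$ is read by a segment that misses $\Z^2$, so it also lies in $\cS_{\nu_m}$ for large $m$. Thus for large $m$ the relators have no subword of length $N$ in $\cS_\nu$, contrary to what we have just proved.

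For the converse, if $\nu$ is rational, use the relators $W_\nu^n$ of Theorem \ref{cusp}. If $\nu$ is irrational, then the order of the points $j-i\nu$, for $0\le i\le N$ and $j\in\Z$, is unchanged by a small change of $\nu$. So $\cS_r$ and $\cS_\nu$ have the same words of length at most $N$ when $r$ is close to $\nu$. Take a cusp of such a slope $r$ close to $\mu_0$, and use the relators $W_r^n$ near it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forced}]
If $u\in\cS_\nu$, then every long enough word of $\cS_\nu$ contains $u$ or $u^{-1}$. For rational $\nu$ this is periodicity. For irrational $\nu$ it follows from the minimality of the translation by $(1,\nu)$ on $\Z/2\Z\times\R/2\Z$. Now apply the first part of Theorem \ref{main}. If $u\notin\cS_\nu$, then $u^{-1}\notin\cS_\nu$, and the second part provides relators that contain neither.
\end{proof}

\begin{remark}
As in \cite{Yaari}, the length of the subword can be bounded effectively, provided that the words of $\cS_\nu$ are given. Say that $\mu$ \emph{passes the test} $(N,\ell)$ if there is no reduced word $x_{1-\ell}\cdots x_\ell$ that has $x_0\ne x_1$, has no subword of length $N+2$ in $\cS_\nu$, and has a solution at $\mu$ with $\|u_t\|\le\|u_0\|$ for $|t|\le\ell$. This is an open semialgebraic condition on $\mu$.

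The function $t\mapsto\|u_t\|$ is convex along each syllable. So the normalization in Lemma \ref{limit} shows that, if $\mu$ passes, then every relator of $G_\mu$ has a subword of length $N$ in $\cS_\nu$. Also, $\mu_0$ passes for large $\ell$. Otherwise a limit of such words would be a line with a bounded solution, of the kind excluded in the proofs of Theorems \ref{main} and \ref{cusp}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{real}]
Put $\alpha=\theta/2$ and $\lambda=\sqrt\mu=2\cos\alpha$. Conjugate the group so that the off-diagonal entries of $a$ and $b$ both equal $\lambda$. Let $w$ be a relator, with $w'$ as in Section \ref{sec limit}. List the exponents of the $k$ syllables of $w'$ from right to left, reverse the signs of those of $b$, and call the result $n_1,\dots,n_k$. Apply the syllables successively to $\infty$, recording the image $z$ after a power of $a$, and $-1/z$ after a power of $b$. This gives the sequence
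\[
z_1=n_1\lambda,\qquad z_j=n_j\lambda-1/z_{j-1}.
\]
Since $w'$ fixes $\infty$, we have $z_k=0$.

A \emph{run} is a maximal block of consecutive $n_j$ that are all $1$ or all $-1$. It corresponds to a subword of a power of $(ab^{-1})^{\pm1}$. Suppose that every run has length at most $\pi/\alpha-3$. Let $\rho_i=\sin((i+1)\alpha)/\sin(i\alpha)$, so that $\rho_1=\lambda$ and $\rho_{i+1}=\lambda-1/\rho_i$. We have $\lambda\ge\rho_i\ge1/\lambda$ whenever $(i+2)\alpha\le\pi$.

Put $l_j=0$ if $|n_j|\ge2$, and $l_j=l$ if $n_j$ is the $l$-th term of a run. We claim that $z_j$ has the sign of $n_j$ and that $|z_j|\ge\rho_{l_j+1}\ge1/\lambda$. This is clear for $j=1$. If $|n_j|\ge2$, then $|z_j|\ge2\lambda-\lambda=\rho_1$. If $n_j$ and $n_{j-1}$ have opposite signs, then $|z_j|\ge\lambda$. In the remaining case, $l_j=l_{j-1}+1$ and $|z_j|\ge\lambda-1/\rho_{l_j}=\rho_{l_j+1}$. In each case the sign is as claimed. So $z_k\ne0$, a contradiction.
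\end{proof}

\section{Discussion and questions}\label{sec discussion}
We end with a remark on the scope of the proofs and two questions that we have not resolved.
\begin{enumerate}
\item The proofs use only that $w(\mu)$ is upper triangular and that $w$ is not a power of $a$. The lower bounds therefore also apply to the words by which non-freeness is usually certified \cite{LU,KK}. They do not decide whether any particular rational parameter is free.

\item Our rate is optimal at each cusp, but we have no formula for the rate at an irrational slope. Is there $c>0$ such that
\[
\sigma(\mu)\ge c\,\dist(\mu,\cR)^{-1/3}\qquad\text{for all }\mu\notin\cR\,?
\]
No larger exponent is possible. By Theorem \ref{cusp}, the parameters near $4$ with $|\im(\pi/\theta)|>C$ are free. They form an open set, so they lie in $\cR$, because non-free parameters are dense outside $\cR$ \cite{LS}. (This agrees with the cusp shapes studied by Miyachi \cite{Miyachi}.) Hence $\mu_n=2+2\cos(\pi/n)$ is within $O(n^{-3})$ of $\cR$, while $\sigma(\mu_n)\le2n$ for odd $n$.

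\item Proposition \ref{free} shows that $\sigma$ is lower semicontinuous up to a bounded factor. Is it actually lower semicontinuous on $\C\setminus\{0\}$? This is the remaining question of \cite{Yaari} on whether the sets $\{\sigma\ge n\}$ are open.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Bonahon} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).
\bibitem{Bowditch} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998).
\bibitem{CCHS} R. Canary, M. Culler, S. Hersonsky and P. Shalen, \emph{Approximation by maximal cusps in boundaries of deformation spaces of Kleinian groups}, J. Differential Geom. 64 (2003).
\bibitem{CJKL} P. Choi, K. Jo, H. Kim and J. Lee, \emph{Non-freeness of parabolic two-generator groups}, preprint (2024).
\bibitem{EMS} A. Elzenaar, G. Martin and J. Schillewaert, \emph{The combinatorics of Farey words and their traces}, arXiv:2204.08076.
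\bibitem{Farb} B. Farb, \emph{Relatively hyperbolic groups}, Geom. Funct. Anal. 8 (1998).
\bibitem{Floyd} W. J. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).
\bibitem{Gutan} M. Gutan, \emph{Diophantine equations and the freeness of M\"obius groups}, Applied Mathematics 5 (2014).
\bibitem{JY} W. Jang and D. Yi, \emph{On non-freeness of groups generated by two parabolic matrices with rational parameters: limit points and the orbit test}, arXiv:2512.20524.
\bibitem{Johnson} R. A. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986).
\bibitem{KMS} L. Keen, B. Maskit and C. Series, \emph{Geometric finiteness and uniqueness for Kleinian groups with circle packing limit sets}, J. Reine Angew. Math. 436 (1993).
\bibitem{KS} L. Keen and C. Series, \emph{The Riley slice of Schottky space}, Proc. London Math. Soc. 69 (1994).
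\bibitem{KK} S. Kim and T. Koberda, \emph{Non-freeness of groups generated by two parabolic elements with small rational parameters}, arXiv:1901.06375.
\bibitem{KoS} Y. Komori and C. Series, \emph{The Riley slice revisited}, Geom. Topol. Monogr. 1 (1998).
\bibitem{LU} R. C. Lyndon and J. L. Ullman, \emph{Groups generated by two parabolic linear fractional transformations}, Canad. J. Math. 21 (1969).
\bibitem{LS} M. Yu. Lyubich and V. V. Suvorov, \emph{On free subgroups of $SL(2,\C)$ with two parabolic generators}, Zap. Nauchn. Sem. LOMI 155 (1986).
\bibitem{Miyachi} H. Miyachi, \emph{Cusps in complex boundaries of one-dimensional Teichm\"uller space}, Conform. Geom. Dyn. 7 (2003).
\bibitem{Mj} M. Mj, \emph{Cannon--Thurston maps for Kleinian groups}, Forum Math. Pi 5 (2017).
\bibitem{Newman} B. B. Newman, \emph{Some results on one-relator groups}, Bull. Amer. Math. Soc. 74 (1968).
\bibitem{OM} K. Ohshika and H. Miyachi, \emph{Uniform models for the closure of the Riley slice}, Contemp. Math. 510 (2010).
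\bibitem{Santalo} L. A. Santal\'o, \emph{Integral geometry and geometric probability}, Addison-Wesley, 1976.
\bibitem{Yaari} R. Yaari, \emph{Long relators in groups generated by two parabolic elements}, Groups Geom. Dyn. (2025), doi:10.4171/GGD/899; arXiv:2409.08086.
\end{thebibliography}

\end{document}
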